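\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ge}{\bar G_e}

\title{Perfect Simulation of $M/G/c$ Queues in Near-Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a perfect simulation algorithm for the stable $M/G/c$ queue whose mean run-time is nearly the least possible for coupling from the past. Connor and Kendall (2015) proved finiteness of the mean run-time of their algorithms when service durations have a second moment. Under the same hypothesis, and at load $1-\eps\geq1/2$, our algorithm takes $O((cL+\eps^{-2})\log(c/\eps))$ steps on average. Here $L$ is comparable to the mean of the largest of $c$ equilibrium residual service durations. We prove a lower bound of order $cL+\eps^{-2}$ for coupling from the past. In heavy traffic the algorithm attains the exact order $\eps^{-2}$, and for phase-type service in the Halfin--Whitt regime it attains the exact order $c\log c$. An example shows that the logarithm cannot always be removed completely.
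\end{abstract}

\section{Introduction}

Loynes \cite{Loynes} constructed the equilibrium of a stable queue by starting it empty at ever earlier times. Coupling from the Past (CFTP) \cite{PW} and its dominated form \cite{KM} turn this construction into an exact algorithm, provided one can recognize an early enough start. For the $M/G/c$ queue under First Come First Served (FCFS) discipline, Sigman \cite{Sigman} did this for loads that a single server could carry. Connor and Kendall \cite{CK} covered every stable load, and proved that the mean run-time is finite if service durations have a second moment. Blanchet, Dong and Pei \cite{BDP} and Blanchet, Pei and Sigman \cite{BPS} went on to treat renewal arrivals, obtaining finite mean run-time under moments of order greater than two.

These theorems give no useful upper bound in terms of $c$ and the load. The first algorithm of \cite{CK} takes time exponential in $c$ at fixed load. Their second algorithm sandwiches the target between upper and lower processes, and they leave its analysis open, offering a heuristic for Exponential service. We know of no earlier perfect simulation algorithm for $M/G/c$ with a proven polynomial run-time. The present paper determines the complexity of CFTP for this queue up to one logarithmic factor.

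Let service durations $S>0$ have law $G$, with $\E S=1$ and $m=\E S^2<\infty$, and let the arrival rate be $\lambda<c$. Write $\Ge(x)=\int_x^\infty\P(S>u)\,du$ for the tail of the equilibrium residual law $G_e$, and set
\[
\eps=\min\Big\{\frac12,\,1-\frac\lambda c\Big\},\qquad \tau=\frac1{c\eps^2},\qquad
L=\int_0^\infty\min\{1,c\Ge(x)\}\,dx,\qquad \Lambda=\log\frac{2c}\eps .
\]
Always $L\leq cm/2$, while $L=O(\log c)$ if $G$ has an exponential moment.

We count \emph{steps}. A step is a draw from $G$, from its length-biased version or from a Uniform or Exponential law, an evaluation of $\Ge$, or an update of the queue. (With a heap, an update takes $O(\log c)$ arithmetic operations.) The numbers $m$ and $L$ are assumed known. Throughout, $K$ and $\kappa$ are positive constants which depend only on $m$ and may change from line to line, and $a\lesssim b$ means $a\leq Kb$.

\begin{thm}\label{thm:main}
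For every $c\geq1$ and $\lambda<c$, Algorithm \ref{alg} returns an exact draw from the equilibrium law of the Kiefer--Wolfowitz workload vector. Its mean number of steps $\mathcal C$ satisfies
\begin{enumerate}
\item[(a)] $\mathcal C\lesssim(cL+\eps^{-2})\Lambda$;
\item[(b)] $\mathcal C\lesssim\eps^{-2}+cL\log^{29}(2c)$;
\item[(c)] $\mathcal C\leq K_G(c+\eps^{-2})\Lambda$ if $G$ has an exponential moment, where $K_G$ depends only on $G$.
\end{enumerate}
\end{thm}

Let $N^*$ be the least number of most recent arrivals which, fed to an empty queue, reproduce the equilibrium workload vector at time $0$. Any algorithm that obtains its output from a queue started empty in the past must process at least $N^*$ arrivals. This applies to the CFTP algorithms cited above, and to ours.

\begin{thm}\label{thm:lower}
If $c/2\leq\lambda<c$ then $\E N^*\gtrsim cL+\eps^{-2}$. For Exponential service with $\eps=(c\log c)^{-1/2}$ and $c$ large, $\E N^*\gtrsim c\log^{3/2}c$, although $cL+\eps^{-2}\asymp c\log c$.
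\end{thm}

Thus for $\lambda\geq c/2$, bound (a) is optimal up to the factor $\Lambda$ for every $G$. Bound (b) is of optimal order once $\eps^{-2}\geq cL\log^{29}(2c)$. For phase-type $G$, bound (c) is of optimal order $c\log c$ when $\eps\gtrsim c^{-1/2}$, which covers both fixed load and the Halfin--Whitt regime. The strategy is as follows.
\begin{enumerate}
\item Dominate the queue by a time-shifted \emph{saturated} queue, which is easily reversed in time.
\item Observe that the derivative of the total workload with respect to the initial workloads counts the servers that have never been idle.
\item Use this identity once to show that each server soon falls idle, and again to show that the upper and lower processes approach each other, after which they meet exactly.
\item Certify the initial state of the upper process by importance sampling, so that the distant past is rarely simulated.
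\end{enumerate}

Several ingredients are borrowed. Sandwiching for this queue is from \cite{CK}, and coupling service durations in order of initiation is due to Wolff \cite{Wolff}. Systems of permanently busy servers appear in the saturation rule \cite{BF}, in the bounds of \cite{GG,GL}, and as the dominating process of \cite{BDP}. Sampling a rare future crossing by change of measure comes from \cite{EG,BW}, and we combine several such samplers in the manner of \cite{KLM}. Among related results, Blanchet and Dong \cite{BD} obtain near-linear perfect simulation of \emph{loss} systems at fixed load, and a subexponential bound in part of the Halfin--Whitt regime. Mixing times for $M/M/c$ are studied in \cite{NVM}, and an $\ell^1$ contraction for the workload recursion is used in \cite{DLT}.

Section \ref{sec:sat} collects estimates for the saturated queue. Section \ref{sec:dom} uses domination arguments to show that servers fall idle, and Section \ref{sec:coal} deduces coalescence. Section \ref{sec:alg} describes and validates the algorithm. Section \ref{sec:assess} completes the proofs of Theorems \ref{thm:main} and \ref{thm:lower}, and Section \ref{sec:concl} lists what remains open.

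\section{The saturated queue}\label{sec:sat}

The \emph{free time} of a server is the time at which it would finish the work assigned to it. Under FCFS, a customer arriving at time $t$ with service duration $S$ replaces the smallest free time $f$ by $\max\{f,t\}+S$. The workload vector $W(t)$ lists the numbers $(f-t)^+$ over all servers \cite{KW}. We compare vectors coordinatewise after sorting. We write $|w|$ for the sum of the coordinates of $w$, and $w+h$ for the result of adding $h$ to each. The recursion is monotone in the initial vector and in the service durations.

We shall often use the elementary relations
\begin{equation}\label{eq:elem}
\frac m2\leq L\leq\frac{cm}2,\qquad\int_L^\infty c\Ge(x)\,dx\leq L,\qquad\sqrt{cy}=c\eps y\sqrt{\tau/y}.
\end{equation}
Let $H$ be the renewal function of $G$, counting the renewal at $0$. Lorden's inequality \cite{Lorden} states that $H(t)\leq t+m$. Equivalently, the mean overshoot over any level is at most $m$.

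The \emph{saturated queue} ignores arrival times. It starts from a vector $z$ of free times, and job $n$ begins at the smallest free time $b_n$. Call a vector of independent draws from $G_e$ an \emph{equilibrium vector}. If $z$ is an equilibrium vector, then the epochs at which the servers begin jobs form independent stationary renewal processes. We write $R(t,t']$ for the total number of such epochs in $(t,t']$, and $A(t,t']$ for the number of arrivals.

\begin{lem}\label{lem:fluct}
For $p\leq c$ independent stationary renewal processes and $s\geq1$,
\[
\Big\|\sup_{0\leq t\leq t'\leq s}\big(R(t,t']-p(t'-t)\big)\Big\|_4\lesssim\sqrt{cs},\qquad
\E\sup_{t\leq s}\big|R(0,t]-pt\big|\lesssim\sqrt{cs}.
\]
\end{lem}

\begin{proof}
Let $Y$ be the number of epochs of one process in $(0,t]$, less $t$. Then
\[
\E Y^2=t+2\int_0^t(H(u)-1)\,du-t^2\leq2mt.
\]
The first epoch falls before $t$ with probability at most $t\wedge1$, and $\E e^{-\theta S}\leq e^{-\theta+m\theta^2/2}$ for $\theta\geq0$. Hence
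\[
\P(Y>x)\leq(t\wedge1)\exp\Big(-\frac{(x-1)^2}{2m(t+x)}\Big)\qquad\text{for }x\geq1.
\]
Together these give $\E e^{\theta Y}\leq1+K\theta^2t$ for $0\leq\theta\leq\kappa/\sqrt{1+t}$. When $t\geq1/c$ we may take $\theta=\kappa/\sqrt{2ct}$, and we obtain $\|(R(0,t]-pt)^+\|_4\lesssim\sqrt{ct}$.

Bisect $[0,s]$ repeatedly until the mesh lies in $[1/c,2/c)$. The largest positive increment at level $l$ has $L^4$ norm $\lesssim2^{l/4}\sqrt{cs2^{-l}}$, which is summable in $l$. Rounding $t,t'$ outwards to the finest grid costs at most $4$, and the rounded interval is a union of at most two intervals from each level. This proves the first bound. The second follows on writing $pt-R(0,t]=(ps-R(0,s])+(R(t,s]-p(s-t))$.
\end{proof}

By Doob's inequality, a Poisson process of rate at most $c$ obeys the same bounds in both directions. Now let $R_v$ count the epochs of one renewal process whose first epoch is at $v$. If $R_v[0,t]=k$ then $|k-t|\leq1+v+\max_{l\leq k}|\sum_{i\leq l}(S_i-1)|$. So the inequality of Doob and the identity of Wald give
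\begin{equation}\label{eq:single}
\E\sup_{t\leq s}(R_v[0,t]-t)^2\lesssim1+v^2+s.
\end{equation}

To measure how far $z\in[0,\infty)^c$ is from equilibrium, put
\[
n_z(x)=\#\{i:z_i>x\},\qquad d_j(z)=\sup_{x\geq j}|n_z(x)-c\Ge(x)|,\qquad\Phi_y(z)=\sum_{0\leq j\leq y}d_j(z),
\]
where $j$ runs over integers.

\begin{lem}\label{lem:profile}
Let $r$ be an equilibrium vector of length $c$, possibly with one coordinate replaced by $0$. Then $\E d_j(r)\lesssim\sqrt{c\Ge(j)}$ and $\E\max_ir_i\leq L$. For $1\leq y\leq\infty$ we have $\E\Phi_y(r)\lesssim\sqrt{c\,(y\wedge L)}$.
\end{lem}

\begin{proof}
The first bound is the usual maximal inequality for an empirical process, and the second is a union bound. As $\sum_j\Ge(j)\lesssim1$, Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
\sum_{j\leq y}\sqrt{c\Ge(j)}\lesssim\sqrt{cy}\qquad(y\geq1).
\end{equation}
Also $\E d_j(r)\leq2c\Ge(j)$, so by \eqref{eq:elem} the terms with $j>L+1$ contribute at most $2L\lesssim\sqrt{cL}$.
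\end{proof}

Feed the FCFS queue and the saturated queue with the same service durations, and let $t_n$ be the arrival times. Induction on $N$ gives the following \emph{shift bound}. If the initial free times of the FCFS queue are at most $z+M$, and $t_n\leq b_n+M$ for all $n\leq N$, then after $N$ customers its free times are at most those of the saturated queue plus $M$.

\begin{lem}\label{lem:work}
Consider a queue with $p\leq c$ servers and arrival rate $\lambda'=p(1-\eps')$. Let $s\geq1$, and suppose that $W(0)\leq r+\eps's$ for an equilibrium vector $r$ independent of the input. Then
\[
|W(s)|\leq|r|+\Big(\sum_{n\leq A(0,s]}S_n-\lambda's\Big)+\Xi+1,\qquad\text{where }\Xi\geq0\text{ and }\E\Xi\lesssim\sqrt{cs}.
\]
\end{lem}

\begin{proof}
Start the saturated queue from $r$. Put $\Xi=\sup_{t\leq s}|A(0,t]-\lambda't|+\sup_{t\leq s}|R(0,t]-pt|$ and $M=\eps's+(\Xi+1)/p$. Take $n\leq A(0,s]+1$ and $t=t_n\wedge s$. If $b_n<t-M$, then $n\leq R(0,t-M]\leq A(0,t]-1\leq n-1$, which is absurd. So the shift bound applies, and after $A(0,s]$ customers all the shifted free times are at least $s$. Summing their excesses over $s$ gives the result.
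\end{proof}

\section{Domination of $M/G/c$}\label{sec:dom}

We shall follow one \emph{tagged} server, breaking ties in its favour. Its potential epochs are $\zeta_1<\zeta_2<\cdots$, where $\zeta_1$ is its initial free time and the increments are independent draws from $G$. It \emph{falls idle} at the first of these epochs at which no customer is waiting.

A \emph{rival} of the FCFS queue has the same arrivals, and its servers become available no earlier (possibly never). Its servers may stay idle or work on dummy jobs, following any rule that does not depend on the durations of real jobs yet to be started. If there is a tagged server, we require it to have the same potential epochs in both systems, and to take a real customer whenever one is waiting. Part (i) below is the comparison of \cite{Wolff}; see also \cite[Chapter XII]{Asmussen} and \cite{CK}.

\begin{lem}\label{lem:rival}
(i) With no tagged server, the two systems can be coupled so that the $k^\text{th}$ real job has the same duration in both, and starts no later under FCFS.

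(ii) With a tagged server, they can be coupled so that under FCFS it falls idle no later than the first of its epochs at which the rival has no real customer waiting.
\end{lem}

\begin{proof}
Give the $k^\text{th}$ real job started by an untagged server the same duration in both systems. This preserves the law of each. Let $a_k$ and $\tilde a_k$ be its starting times under FCFS and in the rival. In (i) put $\zeta=\infty$. In (ii) let $\zeta$ be the epoch described, and suppose that the FCFS tagged server has not fallen idle by then.

We claim that $a_k\leq\tilde a_k$ whenever $\tilde a_k<\zeta$. If this holds for earlier indices, then those jobs and the initial workloads finish no later under FCFS. So if $a_k>\tilde a_k$, the FCFS queue has a free untagged server at time $\tilde a_k$, because the rival had one. It also has a waiting customer, since both systems have had the same arrivals and the same removals by the tagged server. This is impossible, which proves the claim and (i). In (ii), it follows that no customer is waiting under FCFS just before $\zeta$, a contradiction.
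\end{proof}

Our main example is the \emph{vacation rival}. We attach independent stationary renewal processes to distinct servers. An epoch is \emph{lost} if it falls before its server first becomes available. At every other epoch the server starts a job lasting until the next epoch. This job belongs to the first waiting customer if there is one, and is otherwise a dummy. The number waiting at time $\theta$ is therefore the largest excess of arrivals over epochs that are not lost, taken over intervals ending at $\theta$. A good choice of attachment loses few epochs.

\begin{lem}\label{lem:match}
Let $p'$ servers become available at times $z_i$, and let $p\leq p'$ stationary renewal processes have first epochs $r_i$. Put $B_j=\sup_{x\geq j}(n_z(x)-n_r(x))^+$, and suppose that $B_y\leq p'-p$ for an integer $y$. Then there is an attachment, depending only on $z$ and $r$, for which all lost epochs lie in $[0,y]$. Given $r$, their number $J$ has mean and variance $\lesssim\sum_{j<y}B_j$.
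\end{lem}

\begin{proof}
Take the servers in decreasing order of $z_i$, and match each to an unused process with first epoch at least $z_i$, if one exists. Let $x$ be the smallest unmatched value of $z_i$ exceeding $j$. All processes with first epoch at least $x$ are used by servers with $z_i\geq x$. Hence at most $B_j$ unmatched servers have $z_i>j$.

Discard the $p'-p$ latest unmatched servers, and attach the remaining processes to the other unmatched servers arbitrarily. These servers have $z_i\leq y$, and their values of $\lceil z_i\rceil$ sum to at most $\sum_{j<y}B_j$. Given $r$ they lose epochs independently, with mean and variance $\lesssim\lceil z_i\rceil$ by \eqref{eq:single}.
\end{proof}

The next lemma is the key estimate. It involves constants $K_0$ and $K_1\geq4$ that are fixed in its proof. For an integer $y\geq4K_0$, put $\eps_y=\max\{\eps,\sqrt{K_0/(cy)}\}$. Call $w$ \emph{$y$-good} if
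\[
w\leq z+\eps_yy\quad\text{for some }z\in[0,\infty)^c\text{ with }\Phi_y(z)\leq c\eps_yy/8 .
\]
Any vector lying below a $y$-good vector is $y$-good.

\begin{lem}\label{lem:idle}
Start the queue from a $y$-good vector. Any given server with initial workload at most $4y$ falls idle before time $K_1y$ with probability at least $\kappa$.
\end{lem}

\begin{proof}
Write $\delta=\eps_y$, so that $\delta\leq1/2$ and $\sqrt{cy}\leq c\delta y/\sqrt{K_0}$. Put $\lambda'=c(1-\delta)$. We first assume that $\lambda\leq\lambda'$, and show that the probability is at least $1/2$.

\emph{Step 1: reduction to an equilibrium vector.} Put $j=\lfloor c\delta/4\rfloor$ and $p=c-j$. The untagged servers are free by times $\delta y+z_i$, for distinct indices $i$. Start $p-1$ stationary renewal processes at time $\delta y$. Complete their first epochs to an equilibrium vector $r$ by adding $j+1$ coordinates. In the notation of Lemma \ref{lem:match},
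\[
B_i\leq d_i(z)+d_i(r)+\#\{\text{added coordinates exceeding }i\}.
\]
We have $d_y(z)\leq c\delta/8$ and $\Ge(y)\leq m/(2y)$. So if $K_0$ is large, Lemma \ref{lem:profile} shows that $B_y\leq c\delta/4$ with probability at least $15/16$. On this event $B_y\leq j$, since $B_y$ is an integer, and we form the vacation rival on the untagged servers. The mean number of lost epochs is $\lesssim\E\sum_{i<y}B_i\lesssim c\delta y$.

For $i<\min\{y,\max z\}$ we have $d_i(z)+\sqrt{c\Ge(i)}\geq1$. By \eqref{eq:cs}, therefore, $\min\{y,\max z\}\lesssim c\delta y$. So the initial workload of the tagged server is $\lesssim c\delta y$.

Let $\zeta$ be the first tagged epoch after $4y$. By Lorden's inequality, $\zeta\leq5y$ with probability at least $15/16$. Including the tagged server, epochs occur at rate $p\geq\lambda$. The number waiting in the rival just before $\zeta$ is then bounded by the lost epochs, plus $c\delta y$, plus the fluctuations of the counting processes on $[0,5y]$. By Lemma \ref{lem:fluct} and \eqref{eq:single}, this bound has mean $\lesssim c\delta y$. It exceeds a suitable integer $q\leq Kc\delta y$ with probability at most $1/16$.

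At time $\zeta$, let the rival add dummy customers to bring the number waiting to $q$ and the arrival rate to $\lambda'$, and let it switch to FCFS on its $p$ servers. The times until the next epochs of the $p-1$ renewal processes form an equilibrium vector, since $\zeta$ is independent of these processes.

Accordingly, consider a $p$-server queue with arrival rate $\lambda'$ and $q$ customers waiting, in which the tagged server is about to start a job and the other free times form an equilibrium vector. Let $u$ be the probability that the tagged server stays busy for time $s$. By Lemma \ref{lem:rival}(ii), the original tagged server is busy throughout $[0,5y+s]$ with probability at most $3/16+u$.

\emph{Step 2: $u\leq1/4$ when $s$ is a large constant multiple of $y$.} Write $\lambda'=p(1-\delta')$, so that $3c\delta/4\leq p\delta'\leq c\delta$. For $h\in[\delta's/2,\delta's]$, start a $p$-server queue with arrival rate $\lambda'$ from $r+h$, where $r$ is now an equilibrium vector of length $p$. Let $V(h)$ be its total workload at time $s$.

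For fixed input, $V$ is continuous and piecewise linear. Away from finitely many $h$, the assignment of customers to servers is locally constant. The free time of a server then moves with $h$ until that server first falls idle, and is independent of $h$ afterwards. Thus
\begin{equation}\label{eq:deriv}
V'(h)=\#\{\text{servers busy throughout }[0,s]\}.
\end{equation}

For fixed $h$, realize this queue by giving each server its own stationary renewal process, started at time $h$ and followed until some server falls idle. The mean number of arrivals by time $h$ is at least $3c\delta s/16$. If $s/y$ is a large enough constant, Lemma \ref{lem:fluct} shows that with probability at least $7/8$ we have $r_1\leq y$, and at least $q$ customers are waiting throughout $[h,h+r_1)$. At time $h+r_1$ the residuals of the other renewal processes form an equilibrium vector. By Lemma \ref{lem:rival}(ii), customers in excess of $q$ can only prolong the busy period of server $1$. So server $1$ is busy throughout $[0,s]$ with probability at least $u-1/8$. By symmetry, $\E V'(h)\geq p(u-1/8)$.

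On the other hand, Lemma \ref{lem:work} gives $\E V(\delta's)\leq pm/2+K\sqrt{cs}$. Since no job starts before it arrives,
\[
\E V(h)\geq p\int_s^\infty\Ge(x)\,dx+\lambda'\int_0^s\Ge(x)\,dx\geq\lambda'm/2.
\]
Integrating \eqref{eq:deriv} over $h$, we obtain
\[
\frac{p\delta's}2\Big(u-\frac18\Big)\leq\frac{p\delta'm}2+K\sqrt{cs}.
\]
Hence $u\leq1/8+m/s+K\sqrt{y/s}\leq1/4$ if $s/y$ is large. Take $K_1=5+s/y$.

\emph{Step 3: higher arrival rates.} If $\lambda>\lambda'$, then $\delta>\eps$ and so $c\delta^2y=K_0$. On $[0,K_1y]$, the density of Poisson input of rate $\lambda'$ with respect to rate $\lambda$ has second moment $\exp(K_1y(\lambda-\lambda')^2/\lambda)\leq\exp(2K_0K_1)$. By Cauchy--Schwarz, an event of probability at least $1/2$ under rate $\lambda'$ has probability at least $\frac14\exp(-2K_0K_1)$ under rate $\lambda$.
\end{proof}

\section{Coalescence of the sandwiching processes}\label{sec:coal}

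Fix a small constant $\beta>0$ depending only on $m$. The conditions it must satisfy appear in Step 1 below and in Section \ref{sec:alg}. Call $z$ \emph{$\ell$-regular} if
\[
\max z\leq\beta\ell\qquad\text{and}\qquad\Phi_\ell(z)\leq\beta^2c\eps\ell .
\]
We distinguish three cases, with corresponding time scales $\ell_*$:
\begin{enumerate}
\item[(a)] in general, $\ell_*=(L+\tau)\Lambda$;
\item[(b)] if $\tau\geq L\Lambda^{28}$, then $\ell_*=\tau$;
\item[(c)] if $G$ has an exponential moment, then $\ell_*=(1+\tau)\Lambda$, and constants may depend on $G$.
\end{enumerate}
In each case $1+\tau+L+\sqrt{\tau L\Lambda}\lesssim\ell_*$.

\begin{thm}\label{thm:coal}
Let $z$ be $\ell$-regular. Run a lower process from $0$ and an upper process $U$ from $z+2\beta\eps\ell$, using the same input. The probability that they differ at time $\ell$ is $\lesssim(\ell_*/\ell)^{1/8}$.
\end{thm}

\begin{proof}
We may assume that $a=\ell/\ell_*$ exceeds a large constant. Call an event \emph{likely} if its complement has probability $\lesssim a^{-1/4}$. We prove that coalescence is likely in cases (a) and (c), and in case (b) when $a\leq\Lambda^2$. Case (b) with $a>\Lambda^2$ then follows from case (a), with exponent $1/8$.

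\emph{Step 1: bounding the upper process.} Take $c$ stationary renewal processes on the whole line. Use their epochs after $h=2\beta\eps\ell$ to form a vacation rival of $U$, by Lemma \ref{lem:match} with $y=\lceil\beta\ell\rceil$. Let $r(t)$ be their vector of residuals at time $t$. Since $\sqrt{cL}=c\eps\sqrt{\tau L}\lesssim c\eps\ell_*$, it is likely that $\Phi_\infty(r(h))\leq\beta^2c\eps\ell$, in which case $\sum_jB_j\leq2\beta^2c\eps\ell$. Count the epochs in $[0,h]$ as lost too. If $\beta$ is small, Chebyshev's inequality shows that the following event $\mathcal E$ is likely: at most $c\eps\ell/8$ epochs are lost, all before time $\ell/4$.

Put
\[
X(t)=A(0,t]-R(0,t]+c\eps t/2,\qquad Q(\theta)=X(\theta)-\inf_{0\leq t\leq\theta}X(t).
\]
On $\mathcal E$, at most $Q(\theta)$ customers are waiting in the rival at any time $\theta\geq\ell/2$. Indeed, an interval that ends at $\theta$ and contains a lost epoch has length at least $\ell/4$, so the term $c\eps t/2$ pays for all losses. The drift of $X$ is at most $-c\eps/2$. Applying Lemma \ref{lem:fluct} over the lengths $2^jq/(c\eps)$ gives
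\begin{equation}\label{eq:Q}
\P(Q(\theta)>q)\lesssim\sum_{j\geq0}\frac{\sqrt{2^jq/\eps}}{2^jq}\lesssim(q\eps)^{-1/2}\qquad(q\geq c\eps).
\end{equation}

Given an integer $y\geq4K_0$ and a time $\theta\geq\ell/2$, put $\theta'=\theta+\eps_yy$ and consider the conditions
\begin{enumerate}
\item[(i)] $Q(\theta)\leq c\eps_yy/2$;
\item[(ii)] $R(\theta,\theta']\geq c\eps_yy/2$ and $\Phi_y(r(\theta'))\leq c\eps_yy/8$;
\item[(iii)] $\max r(\theta')\leq y$.
\end{enumerate}
Under $\mathcal E$, (i) and (ii), every customer who arrived by $\theta$ has started service in the rival by $\theta'$. Lemma \ref{lem:rival}(i) then gives $U(\theta)\leq r(\theta')+\eps_yy$, so $U(\theta)$ is $y$-good. If (iii) also holds, then $\max U(\theta)\leq2y$. By Lemmas \ref{lem:fluct} and \ref{lem:profile}, condition (ii) fails with probability $\lesssim\sqrt{(\tau\wedge L)/y}$, and (iii) fails with probability at most $L/y$.

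\emph{Step 2: every server falls idle.} We claim that there is a likely event $\mathcal G$, determined by the input, with the following property. For every initial vector $v\leq U(0)$, every server $i$, and $I=[\ell/2,3\ell/4]$ or $I=[3\ell/4,\ell]$,
\begin{equation}\label{eq:busy}
\P\big(\mathcal G,\ \text{server $i$ of the queue started from $v$ is busy throughout }I\big)\lesssim\exp(-\kappa a^{1/4}\Lambda).
\end{equation}

We use a deterministic grid of times. Call a grid time $\theta$ \emph{favourable} if $U(\theta)$ is $y$-good and server $i$ then has workload at most $4y$. This depends only on the input up to time $\theta$. A \emph{stretch} is an interval of length $K_1y$ beginning at a grid time. By monotonicity, Lemma \ref{lem:idle} applies to each stretch that begins at a favourable time. Choose disjoint such stretches in $I$ greedily, so that they begin at stopping times. The probability that there are at least $n$ of them, and that server $i$ is busy throughout $I$, is then at most $(1-\kappa)^n$. It remains to find enough stretches.

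\emph{Case (a).} Take $y=\lceil\sqrt a\,(L+\tau)\rceil$, so that $\eps_y=\eps$, and use a grid of mesh $K_1y$. Each $I$ contains $n'\asymp\sqrt a\,\Lambda$ disjoint stretches. By \eqref{eq:Q}, conditions (i)--(iii) are likely at each grid time. By Markov's inequality, it is likely that $U$ is $y$-good with $\max U\leq2y$ at the start of three quarters of the stretches in each $I$. This is our event $\mathcal G$.

\emph{Case (c).} Argue in the same way with $y=\lceil\sqrt a\,(1+\tau)\rceil$, but omit (iii) and the condition on $\max U$. We must now control the workload of server $i$ separately.

If $U(\theta)$ is $y$-good with witness $z'$, then $n_{z'}(y)\leq c\Ge(y)+c/16<c$, so $\min U(\theta)\leq2y$. Hence all customers present at $\theta$ start service by $\theta+2y$. If server $i$ has workload above $4y$ at time $\theta$, a single job must therefore occupy it throughout $[\theta+2y,\theta+4y]$. A job of duration $S\geq2y$ does this for at most $S/y$ grid times.

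So if this happens at a quarter of the $n'$ grid times, the jobs of duration at least $2y$ that server $i$ starts by time $\ell$ have total duration at least $n'y/4\geq\kappa\ell$. Its successive jobs are independent draws from $G$. It starts more than $2\ell$ of them by time $\ell$ with probability $\lesssim e^{-\kappa\ell}$. Choose $\gamma>0$ with $\E e^{\gamma S}<\infty$. The long jobs among the first $2\ell$ have total duration at least $\kappa\ell$ with probability at most
\[
\exp\big(-\gamma\kappa\ell+2\ell\,\E[e^{\gamma S};S\geq2y]\big)\leq e^{-\gamma\kappa\ell/2},
\]
since $y$ is large. As $\ell\geq a\Lambda$, this proves \eqref{eq:busy}.

\emph{Case (b), with $a\leq\Lambda^2$.} Here $\Lambda$ is large and $\lambda=c(1-\eps)$. Take $y=\lceil\ell\Lambda^{-4}\rceil$ and a grid of mesh $d=\ell\Lambda^{-12}$. Conditions (ii) and (iii) hold at \emph{all} grid times in $[\ell/2,\ell]$, except with probability $\lesssim\Lambda^{12}\sqrt{L/y}\leq a^{-1/2}$.

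Let $\omega(s)$ be the largest decrease of $X$ over a subinterval of $[0,\ell]$ of length at most $s$. The $L^4$ bound of Lemma \ref{lem:fluct} shows that, for each $s\in[1,\ell]$, it is likely that
\[
\omega(s)\leq c\eps s/2+a^{1/16}\sqrt{cs}\,(\ell/s)^{1/4}.
\]
Now $\sqrt{c\ell}=c\eps\ell/\sqrt a$ and $c\eps_yy\geq\max\{c\eps y,\sqrt{cy}\}$. It is therefore likely that
\[
\omega(d)\leq c\eps_yy/2\qquad\text{and}\qquad\omega(2K_1y)\lesssim c\eps\ell/(a^{1/4}\Lambda).
\]
It is also likely that $Q\leq c\eps\ell/32$ at the start of $I$, and that $X$ falls by at least $c\eps\ell/16$ over $I$. The running minimum of $X$ then falls by at least $c\eps\ell/32$ during $I$, and it falls only at zeros of $Q$.

Divide $I$ into blocks of length $2K_1y$. The running minimum falls by at most $\omega(2K_1y)$ in each, so $\gtrsim a^{1/4}\Lambda$ blocks contain a zero of $Q$. At the grid time preceding a zero we have $Q\leq\omega(d)$, so (i) holds there. Thus it is likely that each $I$ contains $\gtrsim a^{1/4}\Lambda$ disjoint stretches at whose starts $U$ is $y$-good with $\max U\leq2y$. This is our event $\mathcal G$, and \eqref{eq:busy} follows.

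\emph{Step 3: the processes come close.} Raise the initial vector from $0$ to $U(0)$ one coordinate at a time. As in \eqref{eq:deriv}, the derivative of the total workload at time $3\ell/4$ with respect to coordinate $i$ is almost everywhere the indicator that server $i$ is busy throughout $[0,3\ell/4]$. Let $\Delta$ be the difference between the total workloads of the upper and lower processes at time $3\ell/4$. Since $|U(0)|\leq c\ell$, the bound \eqref{eq:busy} gives
\[
\E[\Delta;\mathcal G]\lesssim c\ell\exp(-\kappa a^{1/4}\Lambda).
\]
Put $\eta=(c\ell)^{-8}$. As $\log(c\ell)\lesssim\Lambda+\log a$, it is likely that $\Delta\leq\eta$. By \eqref{eq:busy} with $v=0$, it is also likely that every server of the lower process is idle at some time in $[3\ell/4,\ell]$.

\emph{Step 4: the processes meet.} Realize the lower process by giving each server its own sequence of service durations, independent of the arrivals. Let $N=A(0,\ell]$. Consider all numbers $t_n+\Sigma$ with $n\leq N$, where $\Sigma$ is a possibly empty sum of consecutive terms among the first $N$ of one sequence. Give $t_n+\Sigma$ the label $n$, and give $3\ell/4$ and $\ell$ two further labels. Given $N$, the unordered arrival times are independent and Uniform. So the probability that two numbers with different labels lie within $\eta$ of each other is
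\[
\lesssim\E\big[(N+2)^2(cN^2+1)^2\big]\,\eta/\ell\lesssim1/\ell.
\]
Suppose that this does not happen, and that the likely events of Step 3 hold.

At time $3\ell/4$, pair the servers of the two processes in sorted order. Write their free times as $f_i$ and $f_i+\delta_i$, where $0\leq\delta_i\leq\eta$, counting idle servers as free at $3\ell/4$. From then on each $f_i$ is a labelled number, and distinct busy servers carry distinct labels.

Suppose the lower process sends an arrival at $t_n$ to server $i$. If $f_i>t_n$, then all servers are busy and their free times are more than $\eta$ apart. The upper process then also chooses server $i$, and $\delta_i$ is unchanged. If $f_i<t_n$, then $f_i+\delta_i<t_n$ too. The choice among idle servers does not affect the workload vector, so the upper process may also use server $i$, and $\delta_i$ becomes $0$.

Every lower server falls idle by time $\ell$. Either it then takes another customer, so that $\delta_i=0$, or else $f_i+\delta_i<\ell$. The two workload vectors therefore agree at time $\ell$.
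\end{proof}

\section{Dominated coupling from the past for $M/G/c$}\label{sec:alg}

Let the arrival times $(t_n)_{n\in\mathbb Z}$ have Exponential gaps of rate $\lambda_*=c(1-\eps)$. If $\lambda<\lambda_*$, the FCFS queue keeps each customer independently with probability $\lambda/\lambda_*$ and ignores the rest. This can only lower its workloads.

Independently, take $c$ stationary renewal processes, conditioned in the Palm sense to have an epoch at $0$. List their epochs as $\cdots<b_{-1}<b_0=0<b_1<\cdots$, and let $S_n$ be the length of the interval beginning at $b_n$. Let $Z_n$ list the times from $b_n$ forward to the next epoch of each process, and $\hat Z_n$ the times back to the last epoch. In both vectors, the process with an epoch at $b_n$ contributes $0$.

The construction is stationary in $n$. Both $Z_n$ and $\hat Z_n$ are equilibrium vectors with one coordinate replaced by $0$. The durations $S_n,S_{n+1},\dots$ are independent draws from $G$, independent of $Z_n$ and of all intervals begun earlier. The same holds in reversed time, where we see a saturated queue started from $\hat Z_n$.

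Let $W_n$ be the workload vector found by customer $n$, defined as the increasing limit over queues started empty in the past. Its law is the equilibrium law, since Poisson arrivals see time averages. The shift bound gives
\begin{equation}\label{eq:dom}
W_n\leq Z_n+D_n,\qquad D_n=\sup_{j\leq n}\big[(b_n-b_j)-(t_n-t_j)\big].
\end{equation}

For a large constant $K_2$, chosen after $\beta$, put
\[
\ell_0=K_2\big(\tau+L+\sqrt{\tau L\Lambda}\big),\qquad\ell_k=2^k\ell_0,\qquad N_k=2^k\lceil4\lambda_*\ell_0\rceil,\qquad h_k=\beta\eps\ell_k .
\]
The algorithm guesses that $D_{-N_k}\leq h_k$, and tests this guess only after it has seen coalescence.

\begin{algorithm}\label{alg}
Start at level $k=0$.
\begin{enumerate}
\item Extend the reversed saturated queue and the arrival times back to index $-N_k$.
\item Run the FCFS recursion from index $-N_k$ to index $0$, once from the empty state and once from $Z_{-N_k}+h_k$.
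\item If the two results agree and $\hat Z_{-N_k}$ is $\ell_k$-regular, apply the test below. If it passes, return the common value.
\item Append any steps produced by a failed test. Move to the least higher level $k$ for which $N_k$ is at least the number of reversed steps now known, and go to Step 1.
\end{enumerate}
\end{algorithm}

\subsubsection*{Steps 1 and 2: reversal and sandwiching.}
For $c-1$ of the servers, generate the interval straddling $0$ by splitting a length-biased duration uniformly. Each reversed step then draws one duration from $G$ and one Exponential gap. After $N$ steps we know every interval that meets $[b_{-N},0)$. In particular we know $Z_{-N}$, $\hat Z_{-N}$ and $S_{-N},\dots,S_{-1}$. If $D_{-N_k}\leq h_k$, then by \eqref{eq:dom} the two runs in Step 2 sandwich $W_0$.

\subsubsection*{Step 3: alarms.}
Drop the index $k$, and write $z=\hat Z_{-N}$, $u=ch/4$ and $c'=c(1-\eps/2)$. Let $(\hat S_j,\hat T_j)_{j\geq1}$ be the reversed durations and gaps not yet generated. Put $\hat b_j=b_{-N}-b_{-N-j}$ and $\hat t_j=\hat T_1+\cdots+\hat T_j$. In the reversed saturated queue started from $z$, let $r_i(t)$ be the time from $t$ to the first epoch of server $i$ in $[t,\infty)$. Then
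\begin{equation}\label{eq:cons}
c\hat b_j+|r(\hat b_j)|=|z|+\hat S_1+\cdots+\hat S_j .
\end{equation}

We define two kinds of alarm.
\begin{itemize}
\item The \emph{ladder alarm} rings at the first $j$ for which $\hat S_1+\cdots+\hat S_j-c'\hat t_j>u$.
\item If $|z|>u$, there is a \emph{grid alarm} for each multiple $t$ of $u/(2c)$ in $[0,2|z|/(c\eps)]$. If $\sum_i(r_i(t)\wedge L)\leq|z|-u/2$, it rings at the first $j$ with $\hat b_j\geq t$. Otherwise it never rings.
\end{itemize}
These are stopping times. Let $\sigma\leq\infty$ be their minimum, with ties resolved in a fixed order.

If $\sigma=\infty$, then $|r(t)|\geq|z|-u-c\eps t/2$ for all $t$. This is trivial if $|z|\leq u$ or $t\geq2|z|/(c\eps)$, and otherwise holds because $|r|$ decreases at rate at most $c$. Substituting into \eqref{eq:cons} gives $c'\hat b_j\leq2u+c'\hat t_j$ for every $j$. Hence
\begin{equation}\label{eq:cert}
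\sigma=\infty\quad\Longrightarrow\quad D_{-N}\leq2u/c'\leq h .
\end{equation}

\begin{lem}\label{lem:test}
Let $z$ be $\ell_k$-regular. There is a test which passes with probability $\P(\sigma=\infty)$, and otherwise returns $(\hat S_j,\hat T_j)_{j\leq\sigma}$ with its conditional law given $\sigma<\infty$. Its mean cost is $\lesssim c+\eps^{-2}$. Moreover, the probability that any grid alarm rings is at most $\eps^216^{-k}$.
\end{lem}

\begin{proof}
For each alarm we construct a sampler and a known \emph{weight} $w$. The sampler either returns nothing or returns a path, and its output has the sub-probability law $w^{-1}\P(\text{path}\in\cdot\,,\text{ the alarm rings})$.

\emph{The ladder alarm.} Consider $\Gamma(t)=\sum_{\hat t_j\leq t}\hat S_j-c't$, and put $\rho'=\lambda_*/c'\leq1-\eps/2$. We use the classical description of its ladder steps (see \cite{AK}). The first upcrossing of $0$ occurs with probability $\rho'$. Given that it occurs, the crossing jump is length-biased, and the depth $x$ from which it starts is a Uniform fraction of it. The preceding path, reversed in time, is a copy of $\Gamma$ run until it reaches $-x$.

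To verify this, note that upcrossings by a jump in $dy$ occur at rate $\lambda_*G(dy)$ while $\sup\Gamma\leq0$ and $y>-\Gamma(t)$. Time reversal turns the first condition into the statement that the path is at its running minimum. The time spent at the running minimum with depth in $dx$ is $dx/c'$.

The sampler generates one ladder step. It continues with further independent ladder steps, each present with probability $\rho'$, until $u$ is crossed or the steps run out. It has weight $\rho'$. There are at most $2/\eps$ ladder steps on average, each with mean length $\lesssim1/\eps$. Its mean cost is therefore $\lesssim\eps^{-2}$.

\emph{The grid alarms.} Fix a grid time $t$, and put $\xi_i=r_i(t)\wedge L$, $\xi=\sum_i\xi_i$ and $v=u/2$. The $\xi_i$ are independent, and $\E\xi_i=\varphi(z_i)$, where
\[
\varphi(x)=(x-t)^+\wedge L+\int g(t-x-s)\,H(ds),\qquad g(s)=\E[(S-s)^+\wedge L]\,\mathbf 1_{\{s>0\}}.
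\]
The function $g$ has total variation at most $2$, and $H$ gives mass at most $1+m$ to any unit interval. So $\varphi$ has variation $\lesssim1$ on each unit interval. By stationarity $\int\varphi\,dG_e=\int(x\wedge L)\,G_e(dx)$. Integrating by parts and using \eqref{eq:elem}, we find that both $\E\xi$ and $|z|$ lie within $K(\Phi_\infty(z)+L)$ of $cm/2$.

Regularity gives $\Phi_\infty(z)\leq\beta^2c\eps\ell+L$, and $L\lesssim\sqrt{cL}\leq c\eps\ell/K_2$. As $v=\beta c\eps\ell/8$, for small $\beta$ and large $K_2$ we obtain
\[
\big|\E\xi-|z|\big|\leq v/8,\qquad2v<|z|\leq cm,\qquad\frac{v^2}{cL}\geq\frac{\beta^2K_2^2}{64}\,4^k\Lambda .
\]
In particular there are $\lesssim c$ grid times, all at most $2m/\eps$.

Let $\xi'=\sum_i\xi_i'$ be an independent copy of $\xi$, and call it \emph{typical} if $|\xi'-|z||\leq v/2$. Its variance is at most $L\,\E\xi\leq2Lcm$, so the probability $\alpha$ that it is atypical is at most $1/4$. Put $\theta=v/(8Lcm)$, which is at most $1/(16L)$, and set
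\[
\Pi=\prod_{i=1}^c\big(1+\theta(\xi_i'-\xi_i)\big).
\]
By symmetry, $\Pi$ is a probability density for the pair of copies. To sample from it, draw two independent paths for each server and keep them in the order drawn with probability $(1+\theta(\xi_i'-\xi_i))/2$, swapping them otherwise.

If the alarm rings and $\xi'$ is typical, then $\xi'-\xi\geq v/2$ and $\sum_i(\xi_i'-\xi_i)^2\leq L(\xi+\xi')\leq2Lcm$. Since $\log(1+x)\geq x-x^2$ for $|x|\leq1/2$, it follows that
\[
\Pi\geq\Pi_0:=\exp\big(v^2/(32Lcm)\big).
\]
On this event, accept the unprimed paths with probability $\Pi_0/\Pi$. Then accept them again with probability
\[
\frac1{2(1-\alpha)}=\sum_{j\geq0}2^{-j-1}(2\alpha)^j .
\]
For this last decision, draw $j$ with probability $2^{-j-1}$ and require heads from $j$ independent $2\alpha$-coins. An $\alpha$-coin is obtained by simulating $\xi'$. By Huber's theorem \cite[Theorem 1]{Huber}, if $\alpha\leq1/4$ then one $2\alpha$-coin can be produced from at most $38$ $\alpha$-coins on average.

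The accepted paths have law $(\Pi_0/2)\,\P(\,\cdot\,,\text{ the alarm rings})$. They determine the $\hat S_j$ up to the alarm, and the $\hat T_j$ are drawn independently. So this sampler has weight $2/\Pi_0$ and mean cost $\lesssim c/\eps$. For large $K_2$, the weights of all the grid samplers sum to at most $\eps^216^{-k}$. This proves the last assertion of the lemma.

\emph{Combining the samplers.} The weights sum to at most $1-\eps/2+\eps^2\leq1$. Select at most one sampler, each with probability equal to its weight. If it returns a path on which its own alarm is the first to ring, return that path up to the alarm. In all other cases, pass. The returned path has law $\P(\,\cdot\,,\sigma<\infty)$, as required. The function $\sum_i(r_i(t)\wedge L)$ is piecewise linear and can be updated along the path, so checking the other alarms costs $\lesssim c$ plus the length of the path.
\end{proof}

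\subsubsection*{Step 4: continuation and correctness.}
A failed test reveals the reversed input exactly up to a stopping time, so subsequent reversed steps are again independent draws. By Lemma \ref{lem:test}, the algorithm therefore behaves in law like one that reads a pre-existing infinite past and is told $\sigma$ at each test. When that version stops, \eqref{eq:cert} and \eqref{eq:dom} show that it returns $W_0$. We prove next that it stops almost surely.

\section{Assessment of the algorithm}\label{sec:assess}

\subsection{Run-time}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Work with the infinite past, and number the reversed steps from index $0$. Let $\Gamma_n=\sum_{j\leq n}(\hat S_j-c'\hat T_j)$. Its increments have variance $\lesssim1$ and mean $-\mu$, where $\mu=c\eps/(2\lambda_*)\asymp\eps$. Put $\beta'=\beta/40$ and
\[
M=\sup_n\big(|\Gamma_n+\mu n|-\beta'\mu n\big).
\]
Kingman's inequality \cite{Kingman} bounds the mean supremum of a random walk with drift $-d$ and variance $s^2$ by $s^2/(2d)$. Hence $\E M\lesssim1/\eps$.

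Suppose that $M\leq\beta'\mu N_k$. Then for all $n\geq N_k$ and $j<k$,
\[
\Gamma_n-\Gamma_{N_k}\leq4\beta'\mu N_k\leq ch_k/4,\qquad\Gamma_n-\Gamma_{N_j}\leq-\mu n/2+4\beta'\mu n<0 .
\]
So no ladder alarm of a level $j\leq k$ rings at or beyond step $N_k$.

Let $\mathcal A_k$ be the event that at least one of the following occurs:
\begin{enumerate}
\item $M>\beta'\mu N_k$;
\item $Z_{-N_k}$ or $\hat Z_{-N_k}$ is not $\ell_k$-regular;
\item for some $j\leq k$ with $\hat Z_{-N_j}$ $\ell_j$-regular, a grid alarm of level $j$ rings at or beyond step $N_k$.
\end{enumerate}
Outside $\mathcal A_k$, level $k$ cannot be skipped, and its test would pass. We claim that
\begin{equation}\label{eq:sum}
\sum_kN_k\P(\mathcal A_k)\lesssim c\ell_0 .
\end{equation}
As the $N_k$ grow geometrically, the first event contributes $\lesssim\E M/\eps\lesssim c\tau$. By Lemma \ref{lem:profile}, the second contributes $\lesssim cL+\sqrt{cL}/\eps\lesssim c\ell_0$. For the third, a grid alarm of level $j$ rings by step $N_j+\nu_j$, where $\nu_j$ counts the epochs in the next $2m/\eps$ units of reversed time, and $\|\nu_j\|_2\lesssim c/\eps$. By Lemma \ref{lem:test} and Cauchy--Schwarz, the contribution is $\lesssim\sum_j\eps4^{-j}(N_j+c/\eps)\lesssim c\ell_0$. This proves \eqref{eq:sum}.

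Let $\mathcal B_k$ be the event that $Z_{-N_k}$ is $\ell_k$-regular but the two runs of level $k$ have not met by index $-N_{k-1}$. Condition on all input before index $-N_k$, together with $Z_{-N_k}$. To apply Theorem \ref{thm:coal}, place the time origin an independent Exponential$(\lambda_*)$ time before arrival $-N_k$, and start the upper process there from $Z_{-N_k}+2h_k$. Except with probability $\lesssim\ell_*/\ell_k$, this extra time is at most $h_k$, and the next $N_k/2$ arrivals span at least time $\ell_k$. The two processes of the theorem then sandwich our two runs. So the conditional probability of $\mathcal B_k$ is $\lesssim(\ell_*/\ell_k)^{1/8}$.

The event $\mathcal B_k$ is determined by the information available at index $-N_{k-1}$. Conditioning successively gives
\[
\P(\mathcal B_k\cap\mathcal B_{k-1}\cap\dots\cap\mathcal B_{k-15})\lesssim(\ell_*/\ell_k)^2 .
\]
The algorithm passes beyond level $k$ only if $\mathcal A_j\cup\mathcal B_j$ occurs for every $j\leq k$. Its final level $k_{\rm end}$ therefore satisfies
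\[
\P(k_{\rm end}>k)\lesssim\sum_{j=k-15}^k\P(\mathcal A_j)+(\ell_*/\ell_k)^2\qquad(k\geq16).
\]
With \eqref{eq:sum} and $\ell_0\lesssim\ell_*$, this yields $\E N_{k_{\rm end}}\lesssim c\ell_*$. In particular the algorithm terminates.

At level $k$, Steps 1 and 2 and the check of regularity cost $\lesssim N_k$. Given everything before it, the test has mean cost $\lesssim c+\eps^{-2}\lesssim N_k$. Hence $\mathcal C\lesssim c\ell_*$, which proves (a) and (c).

For (b), we have $\mathcal C\lesssim\eps^{-2}$ if $\tau\geq L\Lambda^{28}$, and otherwise (a) gives $\mathcal C\lesssim cL\Lambda^{29}$. If $\eps\geq(2c)^{-2}$ then $\Lambda\lesssim\log(2c)$. If $\eps<(2c)^{-2}$ then $cL\lesssim1/\eps$, and so $cL\Lambda^{29}\lesssim\eps^{-2}$.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Consider a customer who would still be present at time $0$ even without waiting. Omitting this customer and all earlier ones strictly reduces the total workload at time $0$. The number of such customers arriving before $-t$ is Poisson with mean $\lambda\Ge(t)$. Counting the arrivals that follow the oldest of them gives
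\[
\E N^*\geq\lambda\int_0^\infty\big(1-e^{-\lambda\Ge(t)}\big)\,dt\gtrsim cL .
\]

To obtain the term $\eps^{-2}=c\tau$, we may assume that $\tau/L$ exceeds a large constant. The equilibrium total workload at time $-\tau$ is at least that of the $M/G/\infty$ queue, which is a sum of a Poisson$(\lambda)$ number of draws from $G_e$. Truncating these draws at $L$ shows that the sum is within $K\sqrt{cL}$ of $\lambda m/2$ in mean. So it is at least $cm/2-\sqrt{c\tau}$ with probability at least $1/2$.

Independently, the work arriving in $(-\tau,0]$ has mean $c\tau-\sqrt{c\tau}$, and it exceeds $c\tau+3\sqrt{c\tau}$ with probability at least $\kappa$. To see this, ask for $K\sqrt{c\tau}$ surplus arrivals and apply Chebyshev's inequality to their total duration. Hence, for some constant $\kappa_0$,
\[
\P\big(|W(0)|\geq cm/2+2\sqrt{c\tau}\big)\geq\kappa_0 .
\]
By Lemmas \ref{lem:profile} and \ref{lem:work}, the total workload of the queue started empty at $-t$ exceeds $cm/2+\sqrt{c\tau}$ at time $0$ with probability $\lesssim\sqrt{L/\tau}+\sqrt{t/\tau}$, for $t\geq1$. This is at most $\kappa_0/4$ when $t$ is a small constant multiple of $\tau$. Also $A(-t,0]\geq\lambda t/2$ except with probability $\kappa_0/4$. Thus $\P(N^*\geq\lambda t/2)\geq\kappa_0/2$, as required.

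Now take Exponential service and $\eps=(c\log c)^{-1/2}$, so that $L=1+\log c$. The equilibrium law $\pi$ of the number in system satisfies $\pi_c\leq\eps$ and $\pi_{c-j}\leq\pi_c\exp(2\eps j-j(j-1)/(2c))$. Departures that leave a server idle therefore occur at rate $\lambda\sum_{j<c}\pi_j\lesssim c/\sqrt{\log c}$.

Let $t$ be a small constant multiple of $\log^{3/2}c$. With probability at least $3/4$ there are at most $\frac18c\log c$ such departures in $[-t,0]$. With probability tending to $1$, at least $c/2$ servers are busy at every time in this interval, since $\pi$ gives exponentially small mass to $[0,c/2+1]$.

Given the path of the number in system, each departure comes from a uniformly chosen busy server. On the above events, each server that is busy at $-t$ stays busy with probability at least $(1-2/c)^{(c\log c)/8}\geq c^{-1/3}$, and these events are pairwise negatively correlated. By Chebyshev's inequality, some server stays busy with conditional probability tending to $1$.

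The free time of that server is an arrival time before $-t$ plus a sum of service durations. Almost surely it differs from every free time of the queue started empty at $-t$, since those are built on later arrival times. Thus $N^*\geq A(-t,0]\gtrsim c\log^{3/2}c$ with probability at least $1/2$.
\end{proof}

The first paragraph of this proof does not use $m<\infty$. It shows that $\E N^*=\infty$ when $m=\infty$, so the moment hypothesis of Theorem \ref{thm:main} cannot be weakened for CFTP.

\section{Conclusion}\label{sec:concl}

For every stable $M/G/c$ queue with $\lambda\geq c/2$ and a finite second moment, the mean cost of CFTP has order $cL+\eps^{-2}$, up to one logarithmic factor. We have not tried to make the constants, or the exponent $29$, small, and we make no claim about practical speed. Three questions remain.
\begin{enumerate}
\item The upper and lower bounds do not match exactly in every regime. For phase-type service, the gap is confined to the range in which $\eps\sqrt c$ is small but larger than a negative power of $\log c$. The example in Theorem \ref{thm:lower} suggests that the true order is $c\log c+\eps^{-1}\sqrt c\log c+\eps^{-2}$. We have not proved this.
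\item Our results concern Poisson arrivals. Do the same bounds hold for the renewal arrivals treated in \cite{BDP,BPS}? The ladder sampler and the last step of Theorem \ref{thm:coal} would both need new arguments.
\item Theorem \ref{thm:lower} constrains only algorithms that generate the past input. When $c=1$, the Pollaczek--Khintchine formula yields an exact draw in $O(1/\eps)$ steps. Is a comparable shortcut available when $c\geq2$?
\end{enumerate}

\end{document}
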